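\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\J}{\mathcal J}
\newcommand{\X}{\mathcal X}
\newcommand{\cN}{\mathcal N}
\newcommand{\cY}{\mathcal Y}
\DeclareMathOperator{\avg}{avg}

\begin{document}
\title{Correlations of $n^\alpha$ mod 1 beyond the square-root barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Technau and Yesha showed that $(\{n^\alpha\})_{n\ge1}$ has Poissonian $k$-level correlation for almost every $\alpha>4k^2-4k-1$. We prove this for almost every $\alpha>\max\{69,\frac{47}{12}k-\frac{37}{8}\}$. The threshold is linear in $k$. Its slope is smaller than $4$, the natural limit of arguments that bound the oscillatory integrals in the variance one at a time.
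\end{abstract}
\maketitle

\section{Introduction}

By theorems of Fej\'er and Csillag, $(n^\alpha)_{n\ge1}$ is uniformly distributed modulo one for every non-integer $\alpha>0$. For typical $\alpha$ one expects much more: on the scale $1/N$, the first $N$ fractional parts should resemble independent uniform random points. Correlation functions make this expectation precise.

\begin{defn}
For $k\ge2$ and $f\in C_c^\infty(\R^{k-1})$, let
\[
R_k(f,\alpha,N)=\frac1N\sum_{\substack{x_1,\dots,x_k\le N\\ \text{distinct}}}\ \sum_{m\in\Z^{k-1}}
f\bigl(N(x_1^\alpha-x_2^\alpha-m_1),\dots,N(x_{k-1}^\alpha-x_k^\alpha-m_{k-1})\bigr).
\]
The $k$-level correlation is \emph{Poissonian} if $R_k(f,\alpha,N)\to\int f$ as $N\to\infty$, for every such $f$.
\end{defn}

\subsection{The pair correlation function}
For $k=2$, Technau and Yesha \cite{TY} obtained the Poissonian limit for almost every $\alpha>7$. Shubin \cite{Sh} extended this to almost every $\alpha\in(0,3/5)\cup(3,\infty)$. For small exponents there are no exceptions: the range $\alpha<14/41$ of Lutsko, Sourmelidis and Technau \cite{LST} was enlarged to $\alpha<43/117$ by Radziwi\l\l{} and Shubin \cite{RS}, and to $\alpha<77/208$ by Wang \cite{W}.

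\subsection{Higher order correlation functions}
For $k\ge3$, Lutsko and Technau \cite{LT} treated exponents that are small in terms of $k$. For large exponents the closest result is the main theorem of \cite{TY}, which covers almost every $\alpha>4k^2-4k-1$. In the related problem of the sequences $(\beta n^d)$, with $d$ an integer and $\beta$ random, Lutsko, Rome and Technau \cite{LRT} require $d>(2k)^{4k}$.

\subsection{Main results}

\begin{thm}\label{main}
Let $k\ge2$. The sequence $(\{n^\alpha\})_{n\ge1}$ has Poissonian $k$-level correlation for almost every
\[
\alpha>A_k:=\max\Bigl\{69,\ \frac{47}{12}k-\frac{37}{8}\Bigr\}.
\]
\end{thm}

This improves on \cite{TY} for every $k\ge5$. The following heuristic explains the significance of the slope. For each choice of the $2k$ integers in the variance, Poisson summation produces about $N^{2k-2}$ oscillatory integrals. An integral with a non-degenerate stationary point has size about $N^{-(\alpha+1)/2}$. Adding absolute values therefore cannot be expected to succeed unless $\alpha>4k-5$. For $k=2$ this square-root barrier is Shubin's threshold $3$, and he notes that passing it would probably require taking the stationary points into account. We do so by finding cancellation between them. For $k\ge19$ our threshold lies below the barrier by $k/12-3/8$.

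We estimate the variance after a truncation. Let $f_1,\dots,f_{k-1}\ge0$ be smooth and supported in $[-C,C]$. Write $F_i(u)=\sum_{m\in\Z}f_i(N(u-m))$ and
\[
R(\alpha)=\frac1N\sum_{\substack{y,x_1,\dots,x_{k-1}\le N\\ \text{distinct}}}\ \prod_{i<k}F_i(x_i^\alpha-y^\alpha),
\qquad \mathfrak m=\prod_{i<k}\int f_i .
\]
Given $\epsilon,\gamma>0$, put $\X=\Z\cap[N^{1-\epsilon},N]$ and
\[
L(y)=\#\{x\in\X:\|x^\alpha-y^\alpha\|\le 2C/N\},
\]
where $\|\cdot\|$ is the distance to $\Z$. Let $\widetilde R(\alpha)$ be the part of $R(\alpha)$ in which all $k$ integers lie in $\X$ and $L(y)\le N^\gamma$.

\begin{thm}\label{var}
Let $k\ge2$ and $A>A_k$. There are $\epsilon,\gamma>0$, depending only on $k$ and $A$, such that with $\J=[A,A+\epsilon]$:
\begin{enumerate}
\item[(i)] $\int_\J(\widetilde R(\alpha)-\mathfrak m)^2\,d\alpha=O(N^{-\gamma})$;
\item[(ii)] $R(\alpha)-\widetilde R(\alpha)\to0$ as $N\to\infty$, for almost every $\alpha\in\J$.
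\end{enumerate}
\end{thm}

\begin{rem}
One expects all correlations to be Poissonian for almost every $\alpha>0$. We do not prove this, and we obtain nothing new for $k\le4$.
\end{rem}

\subsection{Application: nearest neighbour spacings}
Let $g(x,\alpha,N)$ be the proportion of the $N$ gaps between the ordered points $\{n^\alpha\}$, $n\le N+1$, that have length at most $x/N$. The next statement appears in \cite{TY} for $\alpha>16K^2+8K-1$.

\begin{cor}\label{gaps}
Let $K\ge1$. For almost every $\alpha>\max\{69,\frac{47}{6}K-\frac{17}{24}\}$ and all $x>0$,
\[
\sum_{j=1}^{2K}\frac{(-1)^{j+1}x^j}{j!}\le\liminf_{N\to\infty}g(x,\alpha,N)\le\limsup_{N\to\infty}g(x,\alpha,N)\le\sum_{j=1}^{2K-1}\frac{(-1)^{j+1}x^j}{j!}.
\]
\end{cor}

\section{Outline of the argument}

A term of the variance imposes $2k-2$ conditions of the form $\|x^\alpha-y^\alpha\|\ll1/N$. We impose them one after another, on small intervals of $\alpha$ called cells.

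For roughly the first half of the conditions we use cells on which the phases are essentially linear, as Shubin does in \cite{Sh}. The remaining conditions are treated on longer cells, where many phases have stationary points. The critical value of such a phase is a linear function of the frequency vector, plus a term governed by the first two derivatives of the phase at the centre of the cell. On most cells these pairs of derivatives are spread over the plane like a fine lattice. Four Weyl differencings in the frequency vector then give cancellation (Section \ref{sec:weyl}). The other cells are removed by quantitative non-divergence, a device used for counting points near manifolds by Beresnevich and Yang \cite{BY} and by Schindler, Srivastava and Technau \cite{SST}.

We stop at the first condition for which the cell is exceptional, and the truncation controls the integers not yet used. Stopping can cost a factor $N$. We therefore need to know that very flat phases occur with probability well below $1/N$. This is proved in Section \ref{sec:rep}, and it also shows that the truncation is harmless.

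\section{Preliminaries}

\subsection{Notation}
Fix $k\ge2$ and $A>A_k$, and set
\[
a=\frac{A+1}2,\qquad t=\frac{16a-18}{47},\qquad Y=N^{2a},\qquad \tau=N^{-t}.
\]
The hypothesis $A>A_k$ says exactly that
\begin{equation}\label{hyp}
a>35,\qquad 2k-2<\frac{48a-7}{47}=3t+1 .
\end{equation}
In particular $k\le0.54a$ and $0.32a<t<0.35a$.

We choose $\kappa>0$ small in terms of $k,A$, and then $\epsilon>0$ small in terms of $k,A,\kappa$. Put $\gamma=\epsilon/(2k+1)$ and $\J'=[A-\epsilon,A+2\epsilon]$. Throughout, $N$ is large.
\begin{itemize}
\item Constants in $\ll$ and $O(\cdot)$ may depend on $k,A,\kappa,\epsilon$ and the test functions.
\item $U\lesssim V$ means $U\ll N^{C'\epsilon}V$, with $C'$ depending only on $k$ and $A$.
\item A quantity is \emph{negligible} if it is $O_n(N^{-n})$ for every $n$.
\item We write $e(u)=e^{2\pi iu}$ and $\|P\|_E=\sup_E|P|$, and $|E|$ is the Lebesgue measure of $E$.
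\end{itemize}

\subsection{Tools}
Call a set of integers in $\X$ \emph{separated} if its elements differ by at least $N^{1-\epsilon}$.

\begin{lem}\label{exp}
Let $P(\alpha)=\sum_{l\le J}c_le^{\lambda_l\alpha}$ with real $c_l,\lambda_l$. Let $I$ be an interval and $\lambda=\max|\lambda_l|$.
\begin{enumerate}
\item[(i)] If $E\subseteq I$ has positive measure, then $\|P\|_I\ll_Je^{\lambda|I|}(|I|/|E|)^{J-1}\|P\|_E$.
\item[(ii)] If $\lambda|I|\le1$, then $\|P^{(r)}\|_I\ll_{J,r}|I|^{-r}\|P\|_I$.
\item[(iii)] If $J\le2k$, the integers $u_1,\dots,u_J$ are separated, $I\subseteq\J'$ and $|I|\gtrsim1$, then $\|\sum_l c_lu_l^\alpha\log u_l\|_I\gtrsim|c|\,Y/N$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) is the Tur\'an--Nazarov inequality \cite{N}. For (ii), rescale $I$ to $[0,1]$. Then $P$ solves a monic linear differential equation of order $J$ whose coefficients lie in a compact set. The claim follows by compactness after normalising the initial data. For (iii), apply $\prod_{p\ne l}(d/d\alpha-\log u_p)$ to isolate the $l$-th term, and use (ii) on a subinterval of length $\min(|I|,1/\log N)$.
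\end{proof}

Part (iii) is a form of the repulsion principle of \cite{TY}. A function $g$ is \emph{$(C_1,\beta)$-good} on an interval if $|\{\alpha\in I:|g(\alpha)|<\theta\|g\|_I\}|\le C_1\theta^\beta|I|$ for every subinterval $I$ and every $\theta>0$.

\begin{thm}[Kleinbock--Margulis {\cite[Thm.~5.2]{KM}}]\label{KM}
Let $I$ be an interval and $\tilde I$ its concentric $3^i$-fold dilate. Let $G:\tilde I\to\mathrm{GL}_i(\R)$ be continuous and $0<\rho\le1/i$. Suppose that, for each non-zero primitive subgroup $\Delta\subseteq\Z^i$, the covolume of $G(\alpha)\Delta$ is $(C_1,\beta)$-good on $\tilde I$ and has supremum at least $\rho$ on $I$. Then, for $0<\theta\le\rho$, the $\alpha\in I$ for which $G(\alpha)\Z^i$ has a non-zero vector shorter than $\theta$ form a set of measure $\ll_{i,\beta}C_1(\theta/\rho)^\beta|I|$.
\end{thm}

The theorem also applies to injective maps $G(\alpha):\R^i\to\R^{i+2}$, on replacing $G$ by $(G^TG)^{1/2}$.

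\subsection{Systems and cells}
For $1\le j\le2k-2$, a \emph{$j$-system} consists of distinct $x_1,\dots,x_j\in\X$ and \emph{anchors} $y_1,\dots,y_j\in\X\setminus\{x_1,\dots,x_j\}$. We allow two patterns: all anchors are equal, or $y_1=\dots=y_{k-1}\ne y_k=\dots=y_j$. The system thus involves $J=j+1$ or $J=j+2$ integers. We write $\avg$ for the average over all $j$-systems of one pattern. An object with index $i<j$ refers to the $i$-system formed by the first $i$ pairs.

For fixed non-negative $f_i\in C_c^\infty(\R)$, put
\[
\phi_i(\alpha)=x_i^\alpha-y_i^\alpha,\qquad \Phi_h=\sum_{i\le j}h_i\phi_i,\qquad Z_j=\prod_{i\le j}F_i(\phi_i),\qquad Z_0=1.
\]
On $\J'$ we have $\Phi_h^{(r)}\lesssim|h|Y/N$ for each fixed $r$. By Poisson summation, up to a negligible error,
\begin{equation}\label{poisson}
Z_j=N^{-j}\sum_{h\in\Z^j}W(h)e(\Phi_h).
\end{equation}
Here $W$ is $\prod\widehat{f_i}(h_i/N)$, smoothly cut off to $|h|\le N^{1+\epsilon}$. It satisfies $W(0)=\prod\int f_i$, and its derivatives of order $n$ are $\ll_nN^{-n}$.

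Fix a smooth $w\ge0$ supported in $[-1,1]$ with $\sum_{m\in\Z}w(s-m)=1$. A \emph{cell} of radius $\ell$ is an interval $I=[\alpha_0-\ell,\alpha_0+\ell]$, with $\alpha_0\in\ell\Z$, that meets $\J$. Its weight is $w_I(\alpha)=w((\alpha-\alpha_0)/\ell)$. The cells \emph{of level $j$} are
\begin{itemize}
\item the \emph{short} cells, of radius $N^{-a-1}$, if $j\le0.54a$;
\item the \emph{long} cells, of radius $\tau$, if $j>0.54a$.
\end{itemize}
A cell $I$ of level $j$ is \emph{flat} for a $j$-system if some $h\in\Z^j$ with $0<|h|\le N^{1+\epsilon}$ satisfies
\[
\|\Phi_h'\|_I\le N^{a+2}\quad(I\text{ short}),\qquad \|\Phi_h'\|_I\le N^7/\tau\quad(I\text{ long}).
\]
Let $E_j$ be the union of the flat cells of level $j$.

\section{Repulsion principles}\label{sec:rep}

\subsection{Flat phases are rare}
The exponent in Theorem \ref{KM} is too weak to bound $|E_j|$. We use instead a direct descent argument, suggested by Zahl's bounds for higher order tangencies \cite{Z}.

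\begin{lem}\label{descent}
Let $2\le J\le2k$ and $J+4\le d\le2a$. For distinct $u_1,\dots,u_J\in\X$, let $E(u)$ be the set of $\alpha\in\J'$ for which some $c\in\Z^J$ satisfies
\[
0<|c|\le H:=2kN^{1+\epsilon},\qquad \Bigl|\sum_lc_lu_l^\alpha\log u_l\Bigr|\le YN^{-d}.
\]
The average of $|E(u)|$ over $u$ is $\lesssim N^{1/4-(d-5)/(J-1)}$.
\end{lem}

\begin{proof}
Call such a $c$ a \emph{witness} for $\alpha$. Put $\lambda_l=\log(u_l/N)$ and
\[
P_c(\alpha)=N^{-1}\sum_lc_l(\log u_l)e^{\lambda_l\alpha}.
\]
A witness has $|P_c(\alpha)|\lesssim N^{-d}$, and its derivatives of order at most $J$ are $\ll N^{2\epsilon}$. Split $\J'$ into intervals of length $\ell\asymp N^{-1/4}$, and fix one of them, $I$.

\emph{Step 1: the order of a witness.} Let $c$ be a witness for a point of $I$, and let $\omega=\|P_c\|_I$, so that $\omega\lesssim\ell$. Its \emph{order} $r$ is the least integer in $[1,J-2]$ with $\omega\ge N^{3\epsilon}\ell^{r+1}$. If there is none, put $r=J-1$. In all cases $\omega\lesssim\ell^r$. We claim that for intervals $I'\subseteq I$ and sets $E\subseteq I'$ of positive measure,
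\begin{equation}\label{remez}
\|P_c\|_{I'}\ll(|I'|/|E|)^r\|P_c\|_E .
\end{equation}
For $r=J-1$ this is Lemma \ref{exp}(i). Otherwise, interpolation at $r+1$ well-spaced points of $E$ gives \eqref{remez} with an additional term $O(N^{2\epsilon}|I'|^{r+1})$. Applied to the pair $I'\subseteq I$, this yields $\|P_c\|_{I'}\gg(|I'|/\ell)^r\omega\ge N^{3\epsilon}|I'|^{r+1}$. So the additional term can always be absorbed.

\emph{Step 2: an initial count.} Let $\Delta_i=\prod_{l\le i}|\lambda_{i+1}-\lambda_l|\lesssim1$ for $0\le i<J$, and let $V_r=\prod_{i\le r}\Delta_i^{-1}$. Suppose there is a witness of size $\omega$ and order $r$. Let $\cN$ count the $c\in\Z^J$ with $|c|\lesssim N$ and $\|P_c\|_I\lesssim\omega$. Then
\begin{equation}\label{count}
\cN/\omega\lesssim V_r\,N^{J+4-3r/4}.
\end{equation}
To see this, apply $\prod_{l\le i}(d/d\alpha-\lambda_l)$ to $P_c$, which removes its first $i$ terms. By Lemma \ref{exp}(ii), once $c_{i+2},\dots,c_J$ are fixed, there are $\lesssim1+\vartheta_i/\Delta_i$ choices for $c_{i+1}$, where $\vartheta_i=N\omega\ell^{-i}$. We have $\vartheta_i\lesssim1$ for $i\le r-4$, and $\vartheta_i\lesssim N$ for $i\le r$.

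If $r<J-1$, count the coordinates with $i>r-4$ trivially. This gives $\cN\lesssim V_rN^{J-r+3}$, and \eqref{count} follows from $\omega\ge\ell^{r+1}$. If $r=J-1$, let $c_{i+1}$ be the last non-zero coordinate of the witness. Then $\vartheta_i/\Delta_i\gtrsim1$, so the factor with this index is $\lesssim N\omega\ell^{-r}/\Delta_i$. Hence $\cN/\omega\lesssim V_rN^{5+r/4}$, which is \eqref{count}. The last non-zero coordinate also shows that $\omega\ge N^{-O(1)}$ for every witness.

\emph{Step 3: descent.} Subdivide $I$ repeatedly into $\lceil N^\epsilon\rceil$ equal parts, for $n_*=\lceil d/\epsilon\rceil$ generations. A point $\alpha\in E(u)\cap I$ lies in nested intervals $I=I_0\supset\dots\supset I_{n_*}$. Choose a witness $c$ for it, and powers of two $\omega_n$ with $\omega_n/2<\|P_c\|_{I_n}\le\omega_n$. Then $\omega_{n_*}\lesssim N^{-d}$, and \eqref{remez} gives $\omega_n/\omega_{n+1}\le D:=N^{J\epsilon}$. There are $(\log N)^{O(1)}$ possibilities for the data $(r,\omega_0,\dots,\omega_{n_*})$. Fix one, and let $E$ be the set of points having it.

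For an interval $I_n$ with ancestors $I_0,\dots,I_{n-1}$, define the symmetric convex body
\[
\mathcal K(I_n)=\{c\in\R^J:|c|\le DH,\ \|P_c\|_{I_p}\le D\omega_p\text{ for all }p\le n\}.
\]
Let $\cN(I_n)\ge1$ be its number of integer points. If $I_n$ meets $E$, fix the chosen witness $c^*$ of one point of $E\cap I_n$. For each child $I_{n+1}$, put $\theta(I_{n+1})=\|P_{c^*}\|_{I_{n+1}}/\omega_n\le1$. If $I_n$ misses $E$, put $\theta=1$ on its children.

When $I_n$ meets $E$, we claim that
\begin{equation}\label{step}
\theta(I_{n+1})\,\frac{\cN(I_{n+1})}{\omega_{n+1}}\ll\frac{\cN(I_n)}{\omega_n}.
\end{equation}
The translates $\mathcal K(I_{n+1})+qc^*$, for integers $0\le q\le D$, lie in $2\mathcal K(I_n)$, which contains $O(\cN(I_n))$ integer points. Two of them are disjoint once their values of $q$ differ by more than $2D\omega_{n+1}/(\theta\omega_n)$, a number which is at least $2$. So $\gg\theta\omega_n/\omega_{n+1}$ of them are pairwise disjoint, and \eqref{step} follows.

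Multiplying \eqref{step} over $n$ and using \eqref{count}, we find that on $E$
\[
\prod_{n=1}^{n_*}\theta(I_n)\lesssim V_r\,N^{J+4-d-3r/4}.
\]
By \eqref{remez}, the children of any interval with $\theta\le s$ make up a proportion $O(s^{1/r})$, and always $\theta\gg1/D$. So $\theta^{-1/r}$ has mean $O(\log N)$ over the children. Consequently $\prod_n\theta(I_n)^{-1/r}$ has mean $\lesssim1$ over $I$. Markov's inequality gives
\[
|E|\lesssim\ell\,V_r^{1/r}N^{-3/4-(d-J-4)/r}\le\ell\,V_r^{1/r}N^{1/4-(d-5)/(J-1)}.
\]
Finally, $\Delta_i^{-1/r}\le N/\min_{l\le i}|u_{i+1}-u_l|$ for $1\le i\le r$. Averaging over $u_{r+1},u_r,\dots$ in turn shows that $V_r^{1/r}$ has mean $\lesssim1$. Summing over the data and over $I$ completes the proof.
\end{proof}

\begin{cor}\label{flat}
For $1\le j\le2k-2$ we have $N\avg|E_j|\ll N^{-1/100}$. For systems with one anchor and $j\le k$, we also have $N^2\avg|E_j|\ll N^{j/k-1/10}$.
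\end{cor}

\begin{proof}
Apply Lemma \ref{descent} with $d=a-2$ for short cells and $d=2a-t-7$ for long cells. By \eqref{hyp}, the ratio $(d-5)/(J-1)$ is at least
\[
\frac{a-7}{0.54a+1}>1.4\qquad\text{or}\qquad\frac{78a-546}{48a+40}>1.269,
\]
respectively. Both exceed $5/4+1/100$, which gives the first bound. For the second, $J-1=j$ and
\[
\frac{a-7}j+\frac jk\ge2\sqrt{\frac{a-7}k}>2.4>\frac94+\frac1{10}.\qedhere
\]
\end{proof}

\subsection{Most long cells are generic}
Given a long cell with centre $\alpha_0$, put $T=Y\tau^2$ and define the linear forms
\[
z_r(h)=\frac{\tau^r\Phi_h^{(r)}(\alpha_0)}{r!\,T},\qquad z=(z_1,z_2),\qquad z'=(z_3,\dots,z_{12}).
\]
For $|h|\lesssim N$ we have $|z_2(h)|\lesssim1$ and $|z'(h)|\lesssim\tau$. For $0.54a-1<i<2k-2$, let
\[
\mu_i=N^{-(i-t)/2+3k\kappa}.
\]
By \eqref{hyp}, we have $N^{6\kappa}\tau\le\mu_i\le N^{-2}$.

\begin{defn}
A long cell is \emph{generic} for an $i$-system if the integers of the system are separated and there are $i$ linearly independent vectors $b\in\Z^i$ with
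\begin{equation}\label{basis}
|b|\le N^{1-\kappa},\qquad |z(b)|\le N^{-2\kappa}\mu_i .
\end{equation}
Let $B_i$ be the union of the long cells that are not generic. For $i\le0.54a-1$, put $B_i=\emptyset$.
\end{defn}

The next lemma adapts an argument of Bernik, Kleinbock and Margulis \cite{BKM}. We need it uniformly in the system.

\begin{lem}\label{generic}
We have $\avg|B_i|\ll N^{-\epsilon}$.
\end{lem}

\begin{proof}
Only a proportion $O(N^{-\epsilon})$ of the systems are not separated, so fix a separated one. Put $N_*=N^{1-2\kappa}$ and $\mu_*=N^{-(i-t)/2+(i-2)\kappa}\ge\tau$, so that $N_*^{i-2}N^2\tau\mu_*^2=1$. Define
\[
G(\alpha)h=\Bigl(\frac{\Phi_h'(\alpha)}{Y\tau\mu_*},\ \frac{\Phi_h''(\alpha)}{Y\mu_*},\ \frac h{N_*}\Bigr)\in\R^{i+2}.
\]
Computing minors shows that $G(\alpha)\Z^i$ has covolume $\lesssim1$ on $\J'$.

Let $\Delta\subseteq\Z^i$ have rank $r\ge1$. The Pl\"ucker coordinates of $G(\alpha)\Delta$ are exponential polynomials with at most $4k^2$ terms and exponents at most $2\log N$. By Lemma \ref{exp}(i), the covolume is $(C_1,1/(4k^2))$-good on the $3^i$-fold dilate of $\J'$, with $C_1\lesssim1$. We show that its supremum on $\J'$ is $\gtrsim1$. For $r=1$ this follows from Lemma \ref{exp}(iii), since $N\tau\mu_*\le1$.

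For $r\ge2$, contract the multivector of $\Delta$ with $r-2$ coordinate vectors, chosen so that the result is non-zero. The result is a decomposable integer bivector, so it equals $m\,v\wedge v'$ with $m\ge1$ and $v,v'$ orthonormal. Put $P=(N/Y)\Phi_v'$ and $\tilde P=(N/Y)\Phi_{v'}'$. Then one Pl\"ucker coordinate is $\pm mN_*^{i-r}(P\tilde P'-P'\tilde P)$.

By Lemma \ref{exp}(iii) and the bound $P'\lesssim1$, we have $|P|\gtrsim1$ on an interval $I\subseteq\J'$ of length $\gtrsim1$. Integrating $(\tilde P/P)'$ gives a constant $c$ with
\[
\|\tilde P-cP\|_I\lesssim\|P\tilde P'-P'\tilde P\|_I .
\]
The left side is $\gtrsim1$ by Lemma \ref{exp}(iii). This proves the lower bound.

By Theorem \ref{KM}, outside a set of $\alpha\in\J'$ of measure $O(N^{-\epsilon})$, the first minimum of $G(\alpha)\Z^i$ is at least $N^{-\kappa/(2i)}$. By Minkowski's second theorem the last minimum is then $\lesssim N^{\kappa/2}$. Since $\tau\le\mu_*$, Taylor's formula shows that the corresponding vectors satisfy \eqref{basis} for every long cell containing $\alpha$. So $B_i$ lies in the excluded set.
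\end{proof}

\section{Cancellation between stationary points}\label{sec:weyl}

For a $j$-system put $U_j=\J\setminus(E_j\cup B_{j-1})$, and let $U_0=\J$. This section proves the following estimate.

\begin{prop}\label{cell}
Let $1\le j\le2k-2$. If a cell $I$ of level $j$ and radius $\ell$ meets $U_j$, then
\[
\int w_IZ_j\,d\alpha=\ell N^{-j}\Bigl(\prod_{i\le j}\int f_i+O(N^{-\kappa})\Bigr).
\]
\end{prop}

We first record what genericity provides.

\begin{lem}\label{lattice}
Suppose that a long cell is generic for an $i$-system, and write $\mu=\mu_i$.
\begin{enumerate}
\item[(a)] For each $\zeta\in\R^2$ there is $v\in\R^i$ with $z(v)=\zeta$ and $|v|\lesssim N|\zeta|$. If $|\zeta|\le1$, there is $p\in\Z^i$ with $|p|\lesssim N$ and $z(p)=\zeta+O(N^{-2\kappa}\mu)$.
\item[(b)] If $\nu\ge\mu$, there are $\lesssim N^i\tau\nu^2$ vectors $h\in\Z^i$ with $|h|\lesssim N$ and $z(h)$ in a given disc of radius $O(\nu)$.
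\item[(c)] Let $G\in C^\infty(\R^i)$ be supported in $|h|\lesssim N$. Suppose $\partial_b^nG\ll_nN^{-\kappa n}$ for all $n$ and for each of the $i$ vectors $b$ in \eqref{basis}. Then $\sum_{h\in\Z^i}G(h)-\int G$ is negligible.
\end{enumerate}
\end{lem}

\begin{proof}
Here $k\ge3$, so $\phi_1$ and $\phi_2$ have the same anchor. The curve $s\mapsto(se^{\alpha s},s^2e^{\alpha s})$ has slope $s+s/(1+\alpha s)$, whose derivative in $s$ is at least $1$. Its points at $s=\log y_1,\log x_1,\log x_2$ therefore span a triangle of area $\gtrsim(Y/N)^2$. That is, $|\phi_1'\phi_2''-\phi_2'\phi_1''|\gtrsim(Y/N)^2$. So the restriction of $z$ to the first two coordinates has determinant of size $\gtrsim1/(N^2\tau)$, and its inverse has norm $\lesssim N$. This gives $v$, and shows that the region in (b) has volume $\lesssim N^i\tau\nu^2$.

The parallelepiped spanned by the vectors $b$ contains a fundamental domain for $\Z^i$. Rounding $v$ gives $p$, and comparison with the volume gives (b).

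For (c), integration by parts gives $\widehat G(u)\ll_nN^{2i}(N^\kappa\max_b|u\cdot b|)^{-n}$. The map $u\mapsto(u\cdot b)_b$ sends $\Z^i$ injectively into $\Z^i$. So the non-zero frequencies in the Poisson summation formula contribute a negligible amount.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cell}]
Write $\mathcal I(h)=\int w(s)e(\Phi_h(\alpha_0+\ell s))\,ds$. By \eqref{poisson}, we must show that
\begin{equation}\label{goal}
\sum_{h\in\Z^j\setminus\{0\}}W(h)\mathcal I(h)\ll N^{-\kappa}.
\end{equation}
On a short cell, the $s$-derivatives of the phase of order at least two are $O(1)$. As the cell is not flat, the first derivative has size $\gg N$. So each $\mathcal I(h)$ is negligible.

Now let the cell be long. Put $i=j-1$ and $\mu=\mu_i$. The cell is generic for the initial $i$-system. Since $t>0.32a$, we may replace the phase by
\[
\Phi_h(\alpha_0)+T\sum_{r=1}^{12}z_r(h)s^r
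\]
at a total cost $O(1/N)$. We use a smooth partition of unity in $z$, with one piece supported in $|z|\le2\mu$ and $O(\log N)$ pieces supported in dyadic annuli $\nu/2\le|z|\le2\nu$, where $\nu\ge\mu$.

\emph{Step 1: the central piece.} Applying Lemma \ref{lattice}(b) for each value of $h_j$, we see that this piece has $\lesssim N^{1+6k\kappa}$ terms. The coefficients $Tz_r$ with $r\ge7$ are $O(1)$. As the cell is not flat, $\max_{r\le6}|Tz_r|\gg N^7$ for each $h\ne0$. Van der Corput's bound for polynomial phases of degree six gives $\mathcal I(h)\ll N^{-7/6}$. The contribution to \eqref{goal} is acceptable.

\emph{Step 2: stationary phase.} In an annulus we have $|z'|=o(\nu)$ and $T\nu\ge Y\tau^3\ge N$. Hence $\mathcal I(h)$ is negligible where $|z_1|\ge3|z_2|$. We may thus restrict the cutoff smoothly to $|z_1|\le4|z_2|$, which forces $\nu\lesssim1$.

Put $\zeta=(z,z')/\nu\in\R^{12}$. The polynomial $\sum_r\zeta_rs^r$ has exactly one critical point in $[-3,3]$, and it is uniformly non-degenerate. The critical value $\Gamma(\zeta)$ is smooth, and
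\[
\Gamma(\zeta_1,\zeta_2,0,\dots,0)=\Gamma_0(\zeta_1,\zeta_2):=-\frac{\zeta_1^2}{4\zeta_2}.
\]
By stationary phase with parameters \cite[\S7.7]{H}, the cutoff times $\mathcal I(h)$ equals
\[
(T\nu)^{-1/2}\beta(\zeta)\,e\bigl(\Phi_h(\alpha_0)+T\nu\Gamma(\zeta)\bigr),
\]
where $\beta$ and all its derivatives are $O(1)$.

Fix $h_j$, and from now on let $h$ denote the first $i$ coordinates. Then $\zeta$ is an affine function of $h$. We must estimate
\[
S=\sum_{h\in\Z^i}G(h),\qquad G=W\,\beta(\zeta)\,e\bigl(\Phi_{(h,h_j)}(\alpha_0)+T\nu\Gamma(\zeta)\bigr).
\]
By Lemma \ref{lattice}(b), $S$ has $\lesssim X:=N^i\tau\nu^2$ terms. Summing the trivial bound over $h_j$ gives a contribution $\lesssim NX(T\nu)^{-1/2}=N^{j-a}\nu^{3/2}$. We are done if this last quantity is at most $N^{-2\kappa}$. Otherwise it suffices to prove
\begin{equation}\label{S}
S\lesssim X/Q,\qquad Q:=\lceil N^{j-a+2\kappa}\nu^{3/2}\rceil .
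\end{equation}

The hypothesis on $A$ enters through the inequality
\begin{equation}\label{key}
2+16(j-a)<\frac{j-1-t}2 .
\end{equation}
Indeed, both sides equal $t$ at $j=3t+1$, the left side grows faster, and $j<3t+1$ by \eqref{hyp}. We have $T\mu^4=N^{2(a-j+1)+12k\kappa}$ and $\nu\lesssim1$. So, for small $\kappa$,
\begin{equation}\label{sizes}
T\mu^5\nu^{-4}Q^{18}\le1,\qquad \mu Q^8/\nu\le\mu^{1/2},\qquad T\mu^4\nu^{-3}\ge N^2Q^{-2}.
\end{equation}
The first two bounds follow from \eqref{key}, and the third from the definition of $Q$.

\emph{Step 3: Weyl differencing.} Consider the following four subsets of $\Z^2$:
\[
\{1,\dots,Q^2\}\cdot(10,1),\qquad\{1,\dots,Q^4\}\cdot(10,1),\qquad\{1,\dots,Q^4\}^2,\qquad\{1,\dots,Q^8\}^2 .
\]
For each point $n$ of the $l$-th set, Lemma \ref{lattice}(a) gives $p\in\Z^i$ with $|p|\lesssim N$ and
\[
(z(p),z'(p))=\mu\bigl((n,0)+O(N^{-2\kappa})\bigr).
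\]
These vectors form a set $\cY_l$ with $Q^{2^l}$ elements. By \eqref{sizes}, translating $h$ by them moves $\zeta$ by $o(1)$. So all the translates of $G$ that occur are supported in a common set with $\lesssim X$ integer points.

Write $D_pG(h)=G(h+p)\overline{G(h)}$. Averaging over $\cY_1$ and applying the Cauchy--Schwarz inequality gives
\[
\Bigl|\frac SX\Bigr|^2\lesssim\frac1{\#\cY_1}+\frac1{(\#\cY_1)^2}\sum_{p\ne p'\in\cY_1}\frac1X\Bigl|\sum_hD_{p-p'}G(h)\Bigr| .
\]
Repeating this with $\cY_2,\cY_3,\cY_4$, we obtain
\begin{equation}\label{weyl}
\Bigl|\frac SX\Bigr|^{16}\lesssim Q^{-16}+\mathbb E\,\frac1X\Bigl|\sum_hD_{p_1}D_{p_2}D_{p_3}D_{p_4}G(h)\Bigr| .
\end{equation}
Here the $p_l$ are independent, and $p_l$ is the difference of a random pair of distinct elements of $\cY_l$. Let $n_l\in\Z^2\setminus\{0\}$ be the corresponding difference in the $l$-th set.

The event $|n_3|,|n_4|\le Q^2$ has probability $O(Q^{-4}\cdot Q^{-12})$, which is acceptable. To prove \eqref{S}, we show that in all other cases the inner sum in \eqref{weyl} is negligible.

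\emph{Step 4: the differenced phase.} Differencing removes the linear part of the phase. With $\eta_l=(z(p_l),z'(p_l))/\nu$, what remains is
\[
\Psi(\zeta)=T\nu\int_{[0,1]^4}\partial_{\eta_1}\cdots\partial_{\eta_4}\Gamma\Bigl(\zeta+\sum_ls_l\eta_l\Bigr)\,ds .
\]
Put $\Lambda=T\nu(\mu/\nu)^4\prod_l|n_l|$. Since $Q^2\le\prod|n_l|\ll Q^{18}$, the bounds \eqref{sizes} give
\begin{equation}\label{Lambda}
N^2\le\Lambda\ll\nu/\mu .
\end{equation}
All derivatives of $\Psi$ are $O(\Lambda)$. We claim that on the support of $G$,
\begin{equation}\label{grad}
|\partial_{\zeta_1}\Psi|+|\partial_{\zeta_2}\Psi|\gg\Lambda .
\end{equation}

Let $\sigma=\zeta_1/\zeta_2\in[-4,4]$. Direct expansion shows that the fifth derivative of $\Gamma_0$ in directions $(\xi_l,\upsilon_l)$, $1\le l\le5$, is $3\zeta_2^{-4}$ times the coefficient of $s^2$ in
\[
\prod_{l\le5}\bigl(\upsilon_l+(\xi_l-\sigma\upsilon_l)s\bigr).
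\]
Take the first two directions to be $(10,1)$ and the next two to be arbitrary unit vectors. Let $q_0+q_1s+q_2s^2+\dots$ be the product of the first four factors. The derivative vanishes for every fifth direction only if $q_1=q_2=0$.

This cannot happen. If $q_0=0$, the product vanishes at $s=0$ to order exactly one or two, since the first two factors do not vanish there. If $q_0\ne0$, write the product as $q_0\prod_{l\le4}(1+\sigma_ls)$ with real $\sigma_l$. Then
\[
(q_1/q_0)^2-2q_2/q_0=\sum_l\sigma_l^2\ge(10-\sigma)^2>0 .
\]
By compactness, the gradient of the fourth derivative of $\Gamma_0$ in these directions is bounded below. This lower bound survives perturbations of size $o(1)$ of the point and of the four directions in $\R^{12}$. That proves \eqref{grad}.

A vector $b$ from \eqref{basis} moves $h/N$ by at most $N^{-\kappa}$, and moves $\zeta$ by $O(N^{-2\kappa}\mu/\nu)$. By the upper bound in \eqref{Lambda}, the function $D_{p_1}\cdots D_{p_4}G$ satisfies the hypothesis of Lemma \ref{lattice}(c). So its sum may be replaced by its integral.

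By Lemma \ref{lattice}(a), there are $v_1,v_2\in\R^i$ of length $\lesssim N\nu\lesssim N$ that move $\zeta$ by the first and second coordinate vector, up to $o(1)$. On planes parallel to $v_1,v_2$, the phase has gradient $\gg\Lambda\ge N^2$ and higher derivatives $O(\Lambda)$. Each derivative of the amplitude costs a factor $\lesssim1$. Repeated integration by parts shows that the integral is negligible. This proves \eqref{S}, and hence \eqref{goal}.
\end{proof}

\section{Expectation and variance}

Let $\Omega$ be a union of cells of one level, that level being at least $j$. The cells of level $j$ meeting $\Omega$ have total length $O(|\Omega|)$. So Proposition \ref{cell} gives $\int_{U_j\cap\Omega}Z_j\ll N^{-j}|\Omega|$. Since $Z_j\ll Z_{j-1}$, we obtain
\begin{equation}\label{stop}
\int_{U_{j-1}\cap E_j}Z_j\ll N^{1-j}|E_j|,\qquad \int_{U_{j-1}\cap B_{j-1}}Z_{j-1}\ll N^{1-j}|B_{j-1}| .
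\end{equation}
Proposition \ref{cell} also gives
\begin{equation}\label{good}
N^j\int_{U_j}Z_j=|\J|\prod_{i\le j}\int f_i+O\bigl(N^{-\kappa}+|E_j|+|B_{j-1}|\bigr).
\end{equation}
Note that $B_{j-1}=\emptyset$ for $j\le k$. Write $M=N^\gamma$.

\subsection{The expectation}

\begin{prop}\label{mean}
We have $\int_\J\widetilde R\ge|\J|\mathfrak m-O(1/M)$.
\end{prop}

\begin{proof}
Restrict the term of each $(k-1)$-system to $U_{k-1}$. If we ignore the condition $L(y)\le M$, then \eqref{good} and Corollary \ref{flat} give the total $|\J|\mathfrak m+O(N^{-\epsilon})$.

Choose $f_k$ with $f_k\ge1$ on $[-2C,2C]$. If $L(y)>M$, then $\sum F_k(x_k^\alpha-y^\alpha)\ge M-k$, where $x_k$ runs over the unused elements of $\X$. So the terms with $L(y)>M$ contribute
\[
\ll M^{-1}N^k\avg\int_{U_{k-1}}Z_k ,
\]
the average being over $k$-systems with one anchor. Split $U_{k-1}$ into its parts in $U_k$ and in $E_k$. By \eqref{good}, \eqref{stop} and Corollary \ref{flat}, the last expression is $O(1/M)$.
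\end{proof}

\subsection{Proof of Theorem \ref{var}(i)}
Expand $\widetilde R^2$ as a sum over two tuples, with anchors $y$ and $y'$. If the tuples in a non-zero term share an integer, then $y'$ is counted by $L(y)$. Such terms therefore contribute $O(M^{2k}/N)$.

The other terms are indexed by $(2k-2)$-systems with two anchors, where $f_{k-1+i}=f_i$. By \eqref{good}, Corollary \ref{flat} and Lemma \ref{generic}, their integrals over $U_{2k-2}$ total at most $|\J|\mathfrak m^2+O(N^{-\epsilon})$.

If $\alpha\in\J\setminus U_{2k-2}$, let $j$ be least with $\alpha\notin U_j$. Then $\alpha$ lies in $U_{j-1}\cap E_j$ or in $U_{j-1}\cap B_{j-1}$. These sets depend only on the initial $j$-system and $(j-1)$-system, respectively. Fix that initial system and $\alpha$. Since $L(y),L(y')\le M$, there are at most $M^{2k}$ completions with a non-zero term, or $NM^{2k}$ if $y'$ has not yet been chosen. By \eqref{stop}, Corollary \ref{flat} and Lemma \ref{generic}, the contribution to $\int_\J\widetilde R^2$ is
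\[
\ll M^{2k}\sum_j\bigl(N\avg|E_j|+\avg|B_{j-1}|\bigr)\ll M^{2k}N^{-\epsilon}=1/M .
\]
Thus $\int_\J\widetilde R^2\le|\J|\mathfrak m^2+O(1/M)$. Together with Proposition \ref{mean}, this proves (i).\qed

\subsection{Proof of Theorem \ref{var}(ii)}
First let $N$ be a power of two, and divide $\R/\Z$ into $N$ equal arcs. Let $c_m$ be the number of $n\in(N/2,N]$ with $n^\alpha$ in the $m$-th arc. We claim that for almost every $\alpha\in\J$,
\begin{equation}\label{moment}
\sum_mc_m^{k+1}\ll_\alpha N^{1+\gamma/2}.
\end{equation}

Consider the systems with one anchor that are formed from these $c_m$ integers. Let $G_m$ count the $k$-systems with $\alpha\in U_k$. For $j\le k$, let $S_{j,m}$ count the $j$-systems with $\alpha\in U_{j-1}\cap E_j$. Classifying $k$-systems by their first failure gives $c_m^{k+1}\ll1+G_m+\sum_jS_{j,m}c_m^{k-j}$. Hence
\[
\sum_mc_m^{k+1}\ll N+\sum_mG_m+\sum_{j\le k}\Bigl(\sum_mS_{j,m}\Bigr)^{(k+1)/(j+1)} .
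\]
Now use \eqref{good}, \eqref{stop} and Corollary \ref{flat}, with test functions that are at least $1$ on $[-1,1]$. They give
\[
\int_\J\sum_mG_m\ll N,\qquad \int_\J\sum_mS_{j,m}\ll N^2\avg|E_j|\ll N^{j/k-1/10}.
\]
By Markov's inequality and the Borel--Cantelli lemma, almost every $\alpha$ satisfies $\sum_mG_m\le N^{1+\gamma/2}$ and $\sum_mS_{j,m}\le N^{j/k}$ for all large powers of two $N$. Since $j/k\le(j+1)/(k+1)$, we obtain \eqref{moment}.

For general $N$, let $\tilde c_m$ count the $n\le N$ with $\|n^\alpha-m/N\|\le(2C+1)/N$. Splitting $n$ into dyadic ranges and applying Minkowski's inequality, we deduce from \eqref{moment} that $\sum_{m\le N}\tilde c_m^{\,k+1}\ll_\alpha N^{1+\gamma/2}$.

Sort the non-zero terms of $R-\widetilde R$ by the arc $[m/N,(m+1)/N)$ containing $y^\alpha$. If $\tilde c_m>M$, there are at most $\tilde c_m^{\,k+1}/M$ of them. If $\tilde c_m\le M$, each involves an integer below $N^{1-\epsilon}$, and there are $O(M^kN^{1-\epsilon})$ such terms in all. So
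\[
0\le R-\widetilde R\ll_\alpha N^{-\gamma/2}+N^{k\gamma-\epsilon}\to0 .
\]
This proves (ii).\qed

\section{Proof of Theorem \ref{main} and Corollary \ref{gaps}}

\begin{proof}[Proof of Theorem \ref{main}]
Countably many of the intervals $\J$ from Theorem \ref{var} cover $(A_k,\infty)$ up to a countable set, so fix one. Let $N_m=\lfloor m^{2/\gamma}\rfloor$. The integrals in Theorem \ref{var}(i) are summable along $N_m$. With (ii), this gives $R\to\mathfrak m$ along $N_m$ for almost every $\alpha\in\J$, simultaneously for any countable family of products $f_1\otimes\dots\otimes f_{k-1}$.

A unimodular change of variables expresses $R_k(f,\alpha,N)$ in terms of the differences $x_i^\alpha-x_k^\alpha$. We may choose the countable family so that it contains a majorant of every box, and so that every test function is a uniform limit of linear combinations from it, all supported in a fixed box. Hence, for almost every $\alpha\in\J$, we have $R_k(f,\alpha,N_m)\to\int f$ for all $f\in C_c^\infty(\R^{k-1})$. By \cite[Lem.~7.2]{TY}, such convergence along a sequence with $N_{m+1}/N_m\to1$ implies convergence along all $N$.
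\end{proof}

\begin{proof}[Proof of Corollary \ref{gaps}]
The threshold in the corollary is $A_{2K+1}$. So for almost every $\alpha$ above it, the correlations of levels $2,\dots,2K+1$ are Poissonian. Let $\chi_k$ be the indicator function of the simplex $\{u\in\R_{>0}^{k-1}:\sum u_i<x\}$. Approximation from above and below gives $R_k(\chi_k,\alpha,N)\to x^{k-1}/(k-1)!$.

By the inclusion--exclusion inequalities of Kurlberg and Rudnick \cite[App.~A]{KR}, as used in \cite[Lem.~7.3]{TY}, the quantity $g(x,\alpha,N)$ lies, up to $o(1)$, between
\[
\sum_{k=2}^{2K+1}(-1)^kR_k(\chi_k,\alpha,N)\qquad\text{and}\qquad\sum_{k=2}^{2K}(-1)^kR_k(\chi_k,\alpha,N).
\]
Letting $N\to\infty$ gives the result.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BY} V. Beresnevich and L. Yang, \emph{Khintchine's theorem and Diophantine approximation on manifolds}, Acta Math. 231 (2023), 1--30.
\bibitem{BKM} V. Bernik, D. Kleinbock and G. A. Margulis, \emph{Khintchine-type theorems on manifolds: the convergence case for standard and multiplicative versions}, Int. Math. Res. Not. (2001), 453--486.
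\bibitem{H} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, Springer, 1990.
\bibitem{KM} D. Kleinbock and G. A. Margulis, \emph{Flows on homogeneous spaces and Diophantine approximation on manifolds}, Ann. of Math. 148 (1998), 339--360.
\bibitem{KR} P. Kurlberg and Z. Rudnick, \emph{The distribution of spacings between quadratic residues}, Duke Math. J. 100 (1999), 211--242.
\bibitem{LRT} C. Lutsko, N. Rome and N. Technau, \emph{Poissonian correlations of $\alpha n^d$ mod $1$}, arXiv:2605.06974.
\bibitem{LST} C. Lutsko, A. Sourmelidis and N. Technau, \emph{Pair correlation of the fractional parts of $\alpha n^\theta$}, J. Eur. Math. Soc. 27 (2025), 4069--4082.
\bibitem{LT} C. Lutsko and N. Technau, \emph{Correlations of the fractional parts of $\alpha n^\theta$}, arXiv:2112.11524.
\bibitem{N} F. Nazarov, \emph{Local estimates for exponential polynomials and their applications to inequalities of the uncertainty principle type}, Algebra i Analiz 5 (1993), no.~4, 3--66.
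\bibitem{RS} M. Radziwi\l\l{} and A. Shubin, \emph{Poissonian pair correlation for $\alpha n^\theta$ mod $1$}, Int. Math. Res. Not. (2024), 7654--7679.
\bibitem{SST} D. Schindler, R. Srivastava and N. Technau, \emph{Rational points near manifolds, homogeneous dynamics, and oscillatory integrals}, arXiv:2310.03867.
\bibitem{Sh} A. Shubin, \emph{Pair correlation of $\alpha n^\theta$ for random $\theta$}, arXiv:2606.03781.
\bibitem{TY} N. Technau and N. Yesha, \emph{On the correlations of $n^\alpha$ mod $1$}, J. Eur. Math. Soc. 25 (2023), 4123--4154; arXiv:2006.16629.
\bibitem{W} H. Wang, \emph{Poissonian correlations for $\alpha n^\theta$ and lattice points. I. Pair correlation}, arXiv:2612.25338.
\bibitem{Z} J. Zahl, \emph{On maximal functions associated to families of curves in the plane}, arXiv:2307.05894.
\end{thebibliography}

\end{document}
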